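\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\partial}

\title[Chain maps as cup products]
{Quantum differentiation and chain maps, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shepler and Witherspoon gave an explicit chain map from the bar resolution of
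a polynomial ring to its Koszul resolution. They used it to describe the
Hochschild cohomology of skew group algebras by quantum differential
operators. We give a short proof of their theorem by factoring their map as a
cup product, with one factor for each variable. Each factor vanishes above
degree one, and it is a chain map by the product rule for a divided
difference. The formulas for the induced maps on homology and cohomology
follow by substitution.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A linear action of a finite group $G$ on a finite dimensional vector space $V$
gives rise to the skew group algebra $S(V)\# G$. Its Hochschild cohomology
controls deformations such as graded Hecke algebras and symplectic reflection
algebras. Two resolutions of the symmetric algebra $S(V)$ enter into the study
of this cohomology. The Koszul resolution is small enough for computation,
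while the bar resolution is the natural home of the cup product and the
Gerstenhaber bracket. To use both, one needs explicit chain maps between them.
Antisymmetrization maps the Koszul resolution into the bar resolution, but the
opposite direction is harder.

Shepler and Witherspoon~\cite{SW} wrote down a map $\Psi_B$ in that direction
for each basis $B$ of $V$. Their main theorem says that $\Psi_B$ is a chain
map over any field \cite[Theorem~4.4]{SW}, and that it induces a cochain map
$\Upsilon$ built from quantum partial derivatives \cite[Theorem~5.1]{SW}.
These maps have since been applied to cup products~\cite{SWcup} and to
Landau--Ginzburg orbifolds~\cite{HLL}.

The original proof of the chain map property cancels sums of monomials in
several rounds. Witherspoon and Zhou~\cite[Section~3]{WZ} recovered $\Psi_B$
recursively from a contracting homotopy of the Koszul resolution, which
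requires verifying that homotopy in every degree. Carqueville and
Murfet~\cite[Section~2.3]{CM} expressed $\Psi_B$ through divided differences.
Their formula gives the shortest earlier route that we know: one expands both
sides of the chain map equation in degree $p$, telescopes the sums over indices
$i_1<\cdots<i_p$, and matches the surviving terms using a product rule.

In this paper, we avoid applying a differential to $\Psi_B$ at all. We show
that
$$
\Psi_B=E_1\smile\cdots\smile E_n ,
$$
where $n=\dim V$ and $E_i$ takes a divided difference in the $i$th variable.
The map $E_i$ vanishes above degree one. It is a chain map once we change the
way in which $S(V)$ acts on the two sides of the Koszul complex, and checking
this takes one line in degree one and one line in degree two. The right action
for each factor is the left action for the next, so the factors can be
multiplied, and a cup product of chain maps is a chain map. The sum over
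$i_1<\cdots<i_p$ arises only when the product is multiplied out.

The ingredients are known. We take the divided difference formula
(Lemma~\ref{closedform}) from Carqueville and Murfet. The cup product is
classical~\cite{Gerstenhaber}, and multiplying maps in this way is how one
composes homotopies of twisting cochains (see Munkholm~\cite{Munkholm}).
Treating one tensor factor of an algebra at a time is also the idea behind
Alexander--Whitney maps (see \cite[Chapter~X]{MacLane} and~\cite{SWtwisted}).
Our contribution is the factorization of $\Psi_B$, which we have not found in
the literature, and the resulting proof.

In Section~\ref{prelim}, we recall the two resolutions and the cup product.
Section~\ref{quantum} relates quantum derivatives to divided differences. We
factor $\Psi_B$ and prove that it is a chain map in Section~\ref{chainmap}. We
derive the properties of $\Upsilon$ in Section~\ref{converter} and the formulas
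on homology in Section~\ref{homology}.

The ground field $k$ is arbitrary unless we say otherwise, and unadorned tensor
products are over $k$. Numbered references to~\cite{SW} follow the 2009 arXiv
version. We use that paper only for definitions and for comparison.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary material}\label{prelim}

Fix a basis $B=\{v_1,\ldots,v_n\}$ of $V$ and put $A=S(V)=k[v_1,\ldots,v_n]$.
Then
$$
A^e=A\ot A=k[x_1,\ldots,x_n,y_1,\ldots,y_n],
\quad\text{where } x_i=v_i\ot 1,\ \ y_i=1\ot v_i .
$$
We use multi-index notation, so that $v^{\ell}=v_1^{\ell_1}\cdots v_n^{\ell_n}$.

The {\bf bar resolution} $P$ of $A$ has terms $P_p=A^{\ot(p+2)}$ for $p\geq 0$
and differential
$$
\delta(a_0\ot\cdots\ot a_{p+1})
=\sum_{j=0}^p(-1)^j\,a_0\ot\cdots\ot a_ja_{j+1}\ot\cdots\ot a_{p+1}
\qquad(p\geq 1).
$$
We write $[f_1|\cdots|f_p]$ for $1\ot f_1\ot\cdots\ot f_p\ot 1$, and $[\ ]$ for
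$1\ot 1$. Bimodule maps out of $P_p$ correspond to multilinear functions of
$f_1,\ldots,f_p$.

The {\bf Koszul resolution} of $A$ is the graded algebra $K=A^e\ot\Wedge V$.
Put $\theta_i=1\ot 1\ot v_i\in K_1$. The differential $d$ is $A^e$-linear,
vanishes on $K_0=A^e$, and is determined by
\begin{equation}\label{koszul}
d\theta_i=x_i-y_i,\qquad
d(\xi\eta)=(d\xi)\,\eta+(-1)^q\,\xi\,(d\eta)\quad(\xi\in K_q,\ \eta\in K).
\end{equation}
Both $P$ and $K$ are free $A^e$-resolutions of $A$, so either one computes the
Hochschild cohomology $\HH^{\bullet}(A,M)$ of a bimodule $M$.

\subsection*{Cup products of chain maps}
For algebra homomorphisms $\sigma,\tau:A\to A^e$, let ${}_\sigma K_\tau$ be the
complex $K$ with bimodule structure $a\cdot\xi\cdot b=\sigma(a)\,\xi\,\tau(b)$.
Given degree preserving bimodule maps $F:P\to{}_\sigma K_\tau$ and
$F':P\to{}_\tau K_\rho$, their {\bf cup product} is the bimodule map
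$F\smile F':P\to{}_\sigma K_\rho$ with
\begin{equation}\label{cup}
(F\smile F')[f_1|\cdots|f_p]
=\sum_{q=0}^p F[f_1|\cdots|f_q]\ F'[f_{q+1}|\cdots|f_p].
\end{equation}
The next fact is standard and has nothing to do with polynomials. We include a
proof for completeness.

\begin{prop}\label{cupchain}
If $F$ and $F'$ are chain maps, then so is $F\smile F'$.
\end{prop}

\begin{proof}
The map $F\smile F'$ is the composition
$$
P\xrightarrow{\ \Delta\ }P\ot_A P
\xrightarrow{\ F\ot F'\ }{}_\sigma K_\tau\ot_A{}_\tau K_\rho
\xrightarrow{\ \text{multiply}\ }{}_\sigma K_\rho ,
$$
where $\Delta$ is the usual diagonal map,
$$
\Delta(a_0\ot\cdots\ot a_{p+1})
=\sum_{q=0}^p(a_0\ot\cdots\ot a_q\ot 1)\ot_A(1\ot a_{q+1}\ot\cdots\ot a_{p+1}).
$$
Multiplication is a chain map by~\eqref{koszul}. To see that $\Delta$ is one,
apply the differential $\delta\ot 1+(-1)^q\,1\ot\delta$ to the $q$th summand.
For $1\leq q\leq p$, the term in which $a_q$ is multiplied by an inserted $1$
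appears twice, in summands $q$ and $q-1$, with opposite signs. Every other term
multiplies $a_j$ by $a_{j+1}$ for some $j\neq q$ and has sign $(-1)^j$. These
are the terms of $\Delta\delta(a_0\ot\cdots\ot a_{p+1})$.
\end{proof}

\subsection*{Coefficients in the skew group algebra}
Let a finite group $G$ act linearly on $V$, and hence on $A$. The {\bf skew
group algebra} is $A\# G=\bigoplus_{g\in G}A\bar g$, with multiplication
$(a\bar g)(b\bar h)=a\,({}^gb)\,\overline{gh}$. Each $A\bar g$ is an
$A$-bimodule, and we identify
$$
\Hom_{A^e}(P_p,A\bar g)=\Hom_k(A^{\ot p},A\bar g),\qquad
\Hom_{A^e}(K_p,A\bar g)=A\bar g\ot\Wedge^pV^* .
$$
For $j_1<\cdots<j_p$, the cochain
$f\bar g\ot v_{j_1}^*\wedge\cdots\wedge v_{j_p}^*$ sends
$\theta_{j_1}\cdots\theta_{j_p}$ to $f\bar g$ and all other increasing products
of the $\theta_i$ to zero.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
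\section{Quantum differentiation and divided differences}\label{quantum}

We pass from the variables $x$ to the variables $y$ one at a time. For
$0\leq i\leq n$, let $\tau_i:A\to A^e$ be the algebra homomorphism
$$
\tau_i(f)=f(y_1,\ldots,y_i,x_{i+1},\ldots,x_n).
$$
Since $\tau_0(f)=f\ot 1$ and $\tau_n(f)=1\ot f$, the complex
${}_{\tau_0}K_{\tau_n}$ is the Koszul resolution with its usual bimodule
structure. For $1\leq i\leq n$, the $i$th {\bf divided difference} of $f$ is
\begin{equation}\label{nabla}
\nabla_i(f)=\frac{\tau_{i-1}(f)-\tau_i(f)}{x_i-y_i}\,.
\end{equation}
It lies in $A^e$, because on monomials
\begin{equation}\label{monomial}
\nabla_i(v^\ell)=y_1^{\ell_1}\cdots y_{i-1}^{\ell_{i-1}}
\Bigl(\,\sum_{0\leq a<\ell_i}x_i^{a}\,y_i^{\ell_i-1-a}\Bigr)
x_{i+1}^{\ell_{i+1}}\cdots x_n^{\ell_n}.
\end{equation}
Adding and subtracting $\tau_{i-1}(f)\,\tau_i(f')$ in the numerator of
$\nabla_i(ff')$ gives the product rule
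\begin{equation}\label{productrule}
\nabla_i(ff')=\tau_{i-1}(f)\,\nabla_i(f')+\nabla_i(f)\,\tau_i(f').
\end{equation}

Now suppose that $B$ consists of eigenvectors of an element $g\in G$, say
${}^gv_i=\ep_iv_i$. Let $s_i\in\GL(V)$ multiply $v_i$ by $\ep_i$ and fix the
other basis vectors. The {\bf quantum partial derivative} $\del_i:A\to A$ is
the linear map
$$
\del_i(v^\ell)=(1+\ep_i+\cdots+\ep_i^{\ell_i-1})\,v^\ell/v_i ,
$$
read as zero when $\ell_i=0$. It is $\del/\del v_i$ if $\ep_i=1$, and it is the
scaled Demazure operator $f\mapsto(f-{}^{s_i}f)/(v_i-{}^{s_i}v_i)$ otherwise.

\begin{defn}[{\cite[Definition~3.4]{SW}}]\label{upsilon}
The {\bf converter map}
$$
\Upsilon_{g,B}:A\bar g\ot\Wedge^pV^*\longrightarrow\Hom_k(A^{\ot p},A\bar g)
$$
is the linear map that sends
$\alpha=f\bar g\ot v_{j_1}^*\wedge\cdots\wedge v_{j_p}^*$, for
$j_1<\cdots<j_p$, to the function
$$
f_1\ot\cdots\ot f_p\ \longmapsto\
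\Bigl(\,\prod_{r=1}^p{}^{s_1\cdots s_{j_r-1}}(\del_{j_r}f_r)\Bigr)f\bar g .
$$
\end{defn}

The factors in this definition are divided differences. Indeed, $x_j$ and $y_j$
act on $A\bar g$ as left multiplication by $v_j$ and $\ep_jv_j$, respectively.
Substituting these values in~\eqref{monomial} gives
\begin{equation}\label{specialize}
\nabla_i(f')\cdot f\bar g={}^{s_1\cdots s_{i-1}}(\del_if')\,f\bar g
\qquad\text{for all } f,f'\in A .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factoring the chain map from the bar to the Koszul resolution}
\label{chainmap}

In this section, $B$ is any basis of $V$ and no group is involved. We first
recall the map of Shepler and Witherspoon in its original form.

\begin{defn}[{\cite[Definition~4.1]{SW}}]\label{psi}
The $A^e$-linear map $\Psi_B:P\to K$ is the identity in degree $0$. In degree
$p\geq 1$, it is given on monomials by
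$$
\Psi_B[v^{\ell^1}|\cdots|v^{\ell^p}]
=\sum_{1\leq i_1<\cdots<i_p\leq n}\ \
\sum_{\substack{0\leq a_j<\ell^j_{i_j}\\ (1\leq j\leq p)}}
x^{Q}\,y^{\hat Q}\ \theta_{i_1}\cdots\theta_{i_p}.
$$
Here, with $i_0=0$ and $i_{p+1}=n+1$,
$$
Q_i=\begin{cases}
\ell^1_i+\cdots+\ell^{j-1}_i+a_j&\text{if } i=i_j,\\
\ell^1_i+\cdots+\ell^{j}_i&\text{if } i_j<i<i_{j+1},
\end{cases}
$$
and $\hat Q$ is determined by
$v^Qv^{\hat Q}\,v_{i_1}\cdots v_{i_p}=v^{\ell^1}\cdots v^{\ell^p}$.
\end{defn}

Carqueville and Murfet's description of this map is a change of notation.

\begin{lemma}\label{closedform}
For all $f_1,\ldots,f_p\in A$,
$$
\Psi_B[f_1|\cdots|f_p]=\sum_{1\leq i_1<\cdots<i_p\leq n}
\nabla_{i_1}(f_1)\cdots\nabla_{i_p}(f_p)\ \theta_{i_1}\cdots\theta_{i_p}.
$$
\end{lemma}

\begin{proof}
Take $f_j=v^{\ell^j}$ and expand $\nabla_{i_j}(f_j)$ by~\eqref{monomial}, with
summation index $a_j$. This factor contributes $\ell^j_i$, $a_j$, or $0$ to the
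exponent of $x_i$ according as $i_j<i$, $i_j=i$, or $i_j>i$. The total is
$Q_i$. Setting $x=y=v$ turns each monomial of the product into
$f_1\cdots f_p/(v_{i_1}\cdots v_{i_p})$, so the exponent of $y$ is $\hat Q$.
\end{proof}

We now split $\Psi_B$ into one factor for each variable.

\begin{defn}
For $1\leq i\leq n$, let $E_i:P\to{}_{\tau_{i-1}}K_{\tau_i}$ be the bimodule
map with
$$
E_i[\ ]=1,\qquad E_i[f]=\nabla_i(f)\,\theta_i,\qquad
E_i=0\ \text{ on } P_p \text{ for } p\geq 2 .
$$
\end{defn}

\begin{thm}\label{main}
Each $E_i$ is a chain map, and $\Psi_B=E_1\smile\cdots\smile E_n$. Hence
$\Psi_B$ is a chain map from the bar resolution to the Koszul resolution, for
every basis $B$ and over every field.
\end{thm}

\begin{proof}
By~\eqref{nabla} and~\eqref{productrule}, respectively,
\begin{align*}
E_i\,\delta[f]&=\tau_{i-1}(f)-\tau_i(f)=d\,E_i[f],\\
E_i\,\delta[f|f']&=\bigl(\tau_{i-1}(f)\nabla_i(f')-\nabla_i(ff')
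+\nabla_i(f)\tau_i(f')\bigr)\theta_i=0=d\,E_i[f|f'].
\end{align*}
In higher degrees, $E_i\delta$ and $dE_i$ are both zero. Thus $E_i$ is a chain
map, and by Proposition~\ref{cupchain}, so is
$$
E_1\smile\cdots\smile E_n:\ P\longrightarrow{}_{\tau_0}K_{\tau_n}=K .
$$

By~\eqref{cup}, this product is evaluated on $[f_1|\cdots|f_p]$ by cutting the
word into $n$ consecutive, possibly empty, blocks in all possible ways,
applying $E_i$ to the $i$th block, and multiplying. An empty block gives $1$
and a block of length at least two gives $0$. So the only cuts that contribute
hand $f_1,\ldots,f_p$ to factors $E_{i_1},\ldots,E_{i_p}$ with
$i_1<\cdots<i_p$. Their sum is the formula of Lemma~\ref{closedform}.
\end{proof}

\begin{example}
For $n=2$, only one cut of a word of length two contributes. For instance,
$$
\Psi_B[v_1v_2|v_2^3]=E_1[v_1v_2]\ E_2[v_2^3]
=x_2\,(x_2^2+x_2y_2+y_2^2)\,\theta_1\theta_2 ,
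$$
in agreement with \cite[Example~4.3]{SW}.
\end{example}

\begin{remark}
The proof of Theorem~\ref{main} uses the exactness of neither complex, and it
divides only by the nonzerodivisors $x_i-y_i$. It therefore applies unchanged
when $k$ is a commutative ring and $V$ is free of finite rank.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences for the combinatorial converter map}\label{converter}

We next identify the cochain map that $\Psi_B$ induces, recovering
\cite[Theorem~5.1]{SW}.

\begin{thm}\label{psi=upsilon}
Let $B$ be a basis of eigenvectors of $g\in G$. Then $\Upsilon_{g,B}=\Psi_B^*$
on cochains with coefficients in $A\bar g$. In particular, $\Upsilon_{g,B}$ is
a cochain map.
\end{thm}

\begin{proof}
For $\alpha$ as in Definition~\ref{upsilon}, Lemma~\ref{closedform} gives
$$
\alpha\bigl(\Psi_B[f_1|\cdots|f_p]\bigr)
=\nabla_{j_1}(f_1)\cdots\nabla_{j_p}(f_p)\cdot f\bar g .
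$$
By~\eqref{specialize}, this is $\Upsilon_{g,B}(\alpha)(f_1\ot\cdots\ot f_p)$.
The last statement follows from Theorem~\ref{main}.
\end{proof}

The remaining properties of the converter map follow as in~\cite{SW} from three
standard facts. First, the antisymmetrization map
$$
\Phi(\theta_{j_1}\cdots\theta_{j_p})
=\sum_{\pi\in\Sym_p}\sgn(\pi)\,[v_{j_{\pi(1)}}|\cdots|v_{j_{\pi(p)}}]
$$
is a $\GL(V)$-equivariant chain map $K\to P$ lifting the identity of $A$ (see
\cite[Chapter~XIII]{CE}). Second, any two chain maps between projective
resolutions that lift the same module map are homotopic
\cite[Theorem~2.2.6]{Weibel}. Third, if $|G|$ is invertible in $k$, then
$\HH^{\bullet}(A\# G)\cong\HH^{\bullet}(A,A\# G)^G$, where $G$ acts on $A\# G$
by conjugation \cite[Corollary~3.4]{Stefan}.

\begin{cor}
Suppose that $|G|$ is invertible in $k$ and that each $g\in G$ has a basis
$B_g$ of eigenvectors, as is the case when $k=\mathbb C$. Put
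$\Upsilon=\bigoplus_{g\in G}\Upsilon_{g,B_g}$.
\begin{enumerate}
\item On cochains, $\Phi^*\Upsilon=1$.
\item On $\HH^{\bullet}(A,A\# G)$, the map $\Upsilon$ is inverse to $\Phi^*$.
It is independent of the bases $B_g$, and it equals $\Psi^*$ for every chain
map $\Psi:P\to K$ lifting the identity of $A$.
\item On cohomology, $\Upsilon$ is $G$-equivariant. It restricts to an
isomorphism between the Koszul and bar descriptions of
$\HH^{\bullet}(A,A\# G)^G\cong\HH^{\bullet}(A\# G)$.
\end{enumerate}
\end{cor}

\begin{proof}
Note that $\nabla_i(v_j)$ is $1$ if $i=j$ and $0$ otherwise. By
Lemma~\ref{closedform}, $\Psi_B[v_{j_1}|\cdots|v_{j_p}]$ is therefore
$\theta_{j_1}\cdots\theta_{j_p}$ if $j_1<\cdots<j_p$ and $0$ otherwise. Thus
$\Psi_B\Phi=1$ for every $B$, and Theorem~\ref{psi=upsilon} gives (1).

For any $\Psi$ as in (2), both $\Psi\Phi$ and $\Phi\Psi$ are homotopic to
identity maps. So $\Phi^*$ is invertible on cohomology with inverse $\Psi^*$,
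and this inverse is $\Upsilon$ by (1). This proves (2). Finally, the inverse of
the $G$-equivariant map $\Phi^*$ is $G$-equivariant, which gives (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hochschild homology}\label{homology}

The same substitution gives the maps on homology. As $A$ is commutative, a
bimodule $M$ is a right $A^e$-module via $m\cdot(a\ot b)=amb$. This is the
convention behind the formulas of \cite[Section~6]{SW}. Applying
$M\ot_{A^e}-$ to $\Psi_B$ yields a map
$(\Psi_B)_*:M\ot A^{\ot p}\to M\ot\Wedge^pV$ in each degree.

\begin{thm}\label{hom}
Let $B$ be a basis of eigenvectors of $g\in G$ and let $M=A\bar g$. Then
$(\Psi_B)_*$ is a quasi-isomorphism, and it sends
$f_0\bar g\ot f_1\ot\cdots\ot f_p$ to
$$
\sum_{1\leq i_1<\cdots<i_p\leq n}
f_0\Bigl(\,\prod_{r=1}^p{}^{s_1\cdots s_{i_r-1}}(\del_{i_r}f_r)\Bigr)\bar g
\ot v_{i_1}\wedge\cdots\wedge v_{i_p}.
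$$
\end{thm}

\begin{proof}
By Theorem~\ref{main}, $\Psi_B$ is a chain map between free resolutions lifting
the identity. It is therefore a homotopy equivalence, and so is $(\Psi_B)_*$.
The formula follows from Lemma~\ref{closedform} and~\eqref{specialize}.
\end{proof}

For $g=1$, the operators $\del_i$ are ordinary partial derivatives, and we
obtain \cite[Theorem~6.1]{SW}. The general case is \cite[Theorem~6.4]{SW},
where the subscript printed as $i_{k-1}$ should be read as $i_k-1$. Under the
more common convention $m\cdot(a\ot b)=bma$, one substitutes
$x_j\mapsto\ep_jv_j$ and $y_j\mapsto v_j$ in~\eqref{monomial} instead.
Theorem~\ref{hom} then holds with $s_{i_r+1}\cdots s_n$ in place of
$s_1\cdots s_{i_r-1}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
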